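\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{Def}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\SR}{SR}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\spn}{span}

\begin{document}
\title{On Scott ranks of $C^{\ast}$-algebras and Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical Scott rank of a complete separable metric space, introduced by Fokina, Friedman, Koerwien and Nies, is at most $\omega_1$. T\"ornquist recently asked whether this value is attained by a separable Banach space, and whether it is attained by a separable $C^{\ast}$-algebra. We answer the second question in the negative. In fact, every separable $C^{\ast}$-algebra, regarded only as a metric space, has Scott rank at most $22$. The proof also shows that a generic element of a separable $C^{\ast}$-algebra is fixed by no nontrivial automorphism. Banach spaces behave differently: we show that no countable ordinal bounds the Scott ranks of the renormings of $C([0,1]^3,\ell_2)$.
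\end{abstract}

\maketitle

\section{Introduction}

Let $\bar a$ and $\bar b$ be finite tuples of the same length, taken from nonempty metric spaces $X$ and $Y$ respectively. Write $\bar a\equiv_0\bar b$ if $d(a_i,a_j)=d(b_i,b_j)$ for all $i$ and $j$. For an ordinal $\alpha>0$, write $\bar a\equiv_\alpha\bar b$ if, whenever $\beta<\alpha$, each $x\in X$ admits $y\in Y$ with $\bar ax\equiv_\beta\bar by$, and each $y\in Y$ admits $x\in X$ with $\bar ax\equiv_\beta\bar by$. The \emph{Scott rank} $\SR(X)$ is the least $\alpha$ such that $\equiv_\alpha$ implies $\equiv_{\alpha+1}$ for tuples from $X$. Suppose that $X$ is complete and separable. Going back and forth through a countable dense set, one sees that $\SR(X)$ is then the least $\alpha$ such that $\bar a\equiv_\alpha\bar b$ holds only when some isometry of $X$ onto itself carries $\bar a$ to $\bar b$.

Fokina, Friedman, Koerwien and Nies \cite{FFKN} began the study of this rank for complete separable spaces. They showed that it is at most $\omega$ for compact spaces and that it takes arbitrarily large countable values on discrete ultrametric spaces, and they asked if it is always countable. Doucha \cite{D} proved that it never exceeds $\omega_1$. Chan \cite{C} proved that it is countable for rigid spaces and for proper spaces, and Nies and Turetsky \cite{NT} did so for spaces in which the orbit equivalence relations on tuples are Borel. (The continuous Scott rank of \cite{BDNT} is a different invariant, which is always countable.) The problem is the subject of a recent paper of T\"ornquist \cite{T}. He asks if a separable Banach space can have rank $\omega_1$ \cite[Problem 7]{T}, and goes on to raise the same question for $C^{\ast}$-algebras.

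Our main purpose is to settle the question for $C^{\ast}$-algebras. We show in Section 2 that the rank of a separable $C^{\ast}$-algebra is bounded by an absolute finite constant (Theorem \ref{t:main}). One cannot prove this by naming a set of generators. The algebra $C([0,1]^{\mathbb N})$ is not finitely generated, and even a simple separable $C^{\ast}$-algebra need not be singly generated \cite{ELN}. We use instead the local maxima of a generic self-adjoint element to label a faithful family of irreducible representations. Since the argument is carried out in terms of the norm, it is natural to ask if some bound holds for all separable Banach spaces. In Section 3 we show that there is no countable one (Theorem \ref{t:banach}). Thus the supremum of the ranks of separable Banach spaces is $\omega_1$. We do not decide whether this supremum is attained.

Let us fix the terminology that will be used. The relations $\equiv_\alpha$ are transitive, they become stronger as $\alpha$ increases, and they persist when corresponding entries are deleted, repeated or permuted. Let $\bar c$ be a tuple from $X$ and let $k$ be a nonnegative integer. A function $F$ on $X^n$, with values in any set, has \emph{depth $k$ over $\bar c$} if
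\[
\bar c\bar x\equiv_k\bar c\bar y\quad\text{implies}\quad F(\bar x)=F(\bar y).
\]
Subsets of $X^n$ are identified with their characteristic functions, and a partial function is given a fixed new value outside its domain. The metric has depth $0$. Two rules follow at once from the definitions. First, a function has depth $k$ if its value is determined by the values of a family of functions of depth $k$, each evaluated at some of the variables and some entries of $\bar c$. Second, if $F(\bar x,y)$ has depth $k$, then $\bar x\mapsto\{F(\bar x,y):y\in X\}$ has depth $k+1$. In particular, a quantifier or a supremum over $X$ adds one to the depth.

A nonzero vector $u$ in a real Banach space is \emph{smooth} if exactly one functional of norm one takes the value $\|u\|$ at $u$. We denote this functional by $\omega_u$. Mazur's theorem \cite[Theorem 1.20]{Ph} says that a continuous convex function on a separable Banach space is G\^ateaux differentiable on a residual set. Hence the smooth points of a separable space are dense, and the functionals $\omega_u$ separate points.

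We write $A_{sa}$ for the self-adjoint part of a $C^{\ast}$-algebra $A$, which need not have a unit. Kadison's transitivity theorem \cite[Theorem 5.2.2]{M} will be used in the following form. If $\pi$ is an irreducible representation of $A$ on $H$, $T$ is a bounded self-adjoint operator on $H$ and $L$ is a finite dimensional subspace of $H$, then there exists $h\in A_{sa}$ such that $\pi(h)=T$ on $L$ and $\|h\|\le\|T\|$. (To obtain the norm estimate, interpolate the compression of $T$ to $L+TL$ and truncate by functional calculus.)

\section{Separable $C^{\ast}$-algebras have finite Scott rank}

We begin by reducing the problem to that of telling single points apart.

\begin{lem}
\label{l:base} Let $\bar c$ be an $m$-tuple from a metric space $X$ and let $k$ be a nonnegative integer. Assume that $\bar cx\equiv_k\bar cx'$ implies $x=x'$. If $\bar a$ is a tuple from $X$, $\bar b$ is a tuple from a metric space $Y$ and $\bar a\equiv_{k+m+2}\bar b$, then there is an isometry of $Y$ onto $X$ that carries $\bar b$ to $\bar a$.
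\end{lem}

\begin{proof}
There is a tuple $\bar e$ from $Y$ such that $\bar a\bar c\equiv_{k+2}\bar b\bar e$. For each $y\in Y$, there exists $x\in X$ with $\bar cx\equiv_k\bar ey$. By assumption it is unique; call it $\Lambda y$. Each $x\in X$ is matched in this way with some $y$, so $\Lambda$ is onto. Given $y,y'\in Y$, choose $x,x'\in X$ so that $\bar a\bar cxx'\equiv_k\bar b\bar eyy'$. Then $x=\Lambda y$ and $x'=\Lambda y'$. Therefore $d(\Lambda y,\Lambda y')=d(y,y')$ and $d(\Lambda y,a_i)=d(y,b_i)$ for all $i$.
\end{proof}

\begin{lem}
\label{l:smooth} Let $S$ be the set of smooth points of a nonzero separable real Banach space $E$. The set $S$, the function $(u,x)\mapsto\omega_u(x)$ on $S\times E$, and the functions $(u,v)\mapsto\|\omega_u\pm\omega_v\|$ on $S\times S$ all have depth $3$ over the point $0$.
\end{lem}

\begin{proof}
Let $0<t<1$. We claim that $z=(1-t)x+ty$ if and only if
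\begin{equation}
\|w-z\|\le(1-t)\|w-x\|+t\|w-y\|\quad\text{for all }w\in E. \label{e:convex}
\end{equation}
Necessity is clear. Assume \eqref{e:convex}, and take $w=ru$ with $u\in S$. Subtracting $r\|u\|$ and letting $r\to\infty$ gives $\omega_u(z)\ge(1-t)\omega_u(x)+t\omega_u(y)$. The same holds for $-u$, so we have equality. The claim follows since the functionals $\omega_u$ separate points.

Thus the relation $z=(1-t)x+ty$ has depth $1$. Now $\|u+tx\|=(1+t)\|z\|$, where $z$ is the convex combination $(u+tx)/(1+t)$. Also $\|u-tx\|=(1-t)\|z'\|$, where $z'$ is the unique solution of $u=(1-t)z'+tx$. Hence $\|u\pm tx\|$ has depth $2$ over $0$, and so do the one-sided derivatives
\[
D^{\pm}(u,x)=\lim_{t\to0^{\pm}}\frac{\|u+tx\|-\|u\|}{t}.
\]
A point $u$ is smooth exactly when $D^+(u,x)=D^-(u,x)$ for all $x$, and the common value is then $\omega_u(x)$. Finally, $\|\omega_u\pm\omega_v\|$ is the supremum of $D^+(u,x)\pm D^+(v,x)$ over $\|x\|\le1$.
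\end{proof}

For the rest of the section, $A$ is a nonzero separable $C^{\ast}$-algebra and $S$ is the set of smooth points of the underlying real Banach space. Let $\mathcal E$ be the set of all functionals
\[
\omega_{\pi,\xi,\eta}(x)=\re\langle\pi(x)\xi,\eta\rangle,
\]
where $\pi$ is an irreducible representation and $\xi,\eta$ are unit vectors. For $\omega,\omega'\in\mathcal E$, set
\[
[\omega,\omega']=\tfrac14\bigl(\|\omega+\omega'\|^2-\|\omega-\omega'\|^2\bigr).
\]
The next lemma is a variant of familiar facts about pure states. Part (a) is akin to excision \cite{AAP}. Part (b) expresses transition probabilities through the norm; see \cite{Sh} and \cite{Pe} for the role of these quantities in recovering algebraic structure. We prove both in the form that we need.

\begin{lem}
\label{l:extreme}
{\rm (a)} $\mathcal E=\{\omega_u:u\in S\}$.

{\rm (b)} $[\omega_{\pi,\xi,\eta},\omega_{\pi',\xi',\eta'}]=0$ if $\pi$ and $\pi'$ are inequivalent, and
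\[
[\omega_{\pi,\xi,\eta},\omega_{\pi,\xi',\eta'}]=\re\bigl(\langle\xi',\xi\rangle\langle\eta,\eta'\rangle\bigr).
\]
\end{lem}

\begin{proof}
(a) If $u\ne0$, some pure state takes the value $\|u\|^2$ at $u^{\ast}u$. Hence some member of $\mathcal E$ takes the value $\|u\|$ at $u$. This shows that $\omega_u\in\mathcal E$ for $u\in S$.

Conversely, let $\pi,\xi,\eta$ be given, and consider the closed convex set
\[
C=\{v\in A:\|v\|\le1,\ \pi(v)\xi=\eta\}.
\]
Some self-adjoint unitary maps $\xi$ to a multiple of $\eta$, so $C\ne\emptyset$ by transitivity. Let $(u_n)_{n\ge1}$ be dense in $C$ and put $u=\sum2^{-n}u_n\in C$. Suppose that $\psi$ is a complex functional of norm one with $\re\psi(u)=1$. Then $\psi=1$ on $C$. Write $\psi=\langle\rho(\cdot)\xi',\eta'\rangle$ for a representation $\rho$ and unit vectors $\xi',\eta'$. Then $\rho(v)\xi'=\eta'$ and $\rho(v)^{\ast}\eta'=\xi'$ for all $v\in C$.

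If $h\in A$ is a positive contraction with $\pi(h)\xi=0$, then $u-uh\in C$. Hence $\|\xi'-\rho(h)\xi'\|\ge1$, which forces $\rho(h)\xi'=0$. Taking $h$ to be a multiple of $y^{\ast}y$, we see that $\psi(y)=0$ whenever $\pi(y)\xi=0$. In the same way, using $u-hu$, we see that $\psi(y)=0$ whenever $\pi(y)^{\ast}\eta=0$.

Now assume that $\langle\pi(x)\xi,\eta\rangle=0$. Apply transitivity to the real and imaginary parts of the operator $\langle\cdot,\xi\rangle\pi(x)\xi$. This yields $y\in A$ such that $\pi(y)\xi=\pi(x)\xi$ and $\pi(y)^{\ast}\eta=0$. Thus $\psi(x)=\psi(x-y)+\psi(y)=0$. It follows that $\psi$ is a multiple of $\langle\pi(\cdot)\xi,\eta\rangle$, and the two functionals agree at $u$. Therefore $u\in S$ and $\omega_u=\omega_{\pi,\xi,\eta}$.

(b) Denote the two functionals by $\omega$ and $\omega'$. If $\pi$ and $\pi'$ are inequivalent, then $(\pi\oplus\pi')(A)''=B(H_\pi)\oplus B(H_{\pi'})$, and $\|\omega\pm\omega'\|=2$ by Kaplansky's density theorem. If $\pi=\pi'$, the same theorem shows that $\|\omega\pm\omega'\|$ is the trace norm of
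\[
T_\pm=\langle\cdot,\eta\rangle\xi\pm\langle\cdot,\eta'\rangle\xi'.
\]
This operator has rank at most two. Its first two singular values satisfy
\[
s_1^2+s_2^2=2\pm2\re\bigl(\langle\xi',\xi\rangle\langle\eta,\eta'\rangle\bigr),\qquad
s_1s_2=\|T_\pm\wedge T_\pm\|=\|\xi\wedge\xi'\|\,\|\eta\wedge\eta'\|.
\]
Since $\|\omega\pm\omega'\|^2=(s_1+s_2)^2$ and $s_1s_2$ does not depend on the sign, the formula follows.
\end{proof}

For $x\in A$, let $W(x)=\{\omega\in\mathcal E:\omega(x)>1\}$.

\begin{Def}
Let $f\in A_{sa}$. A functional $\omega\in\mathcal E$ is a \emph{peak} of $f$ if there exists $x\in A$ such that $\omega\in W(x)$ and $\omega'(f)\le\omega(f)$ for all $\omega'\in W(x)$. The number $\omega(f)$ is the \emph{height} of the peak. A pure state $\varphi$ is \emph{labelled by $f$} if, for some sign $\epsilon$, the functional $\epsilon\re\varphi$ is a peak of $f$ and no other peak of $f$ has the same height.
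\end{Def}

\begin{prop}
\label{p:peaks} For all $f$ in a residual subset of $A_{sa}$, there is a sequence of pure states labelled by $f$ whose GNS representations have a faithful direct sum.
\end{prop}

\begin{proof}
We first show that, generically, heights distinguish peaks. Let $(x_n)$ be dense in $A$. Whenever $W(x_m)\cup W(x_n)$ is nonempty, define a continuous convex function on $A_{sa}$ by
\[
q_{mn}(f)=\sup\{\omega(f):\omega\in W(x_m)\cup W(x_n)\}.
\]
By Mazur's theorem, the set $\mathcal G$ of points at which all $q_{mn}$ are G\^ateaux differentiable is residual.

If $\omega\in W(x)$, then $\omega\in W(x_m)\subseteq W(x)$ for some $m$. Indeed, it suffices to pick $r\in(0,1)$ with $r\omega(x)>1$, and then $x_m$ with
\[
\|x_m-rx\|<\min\{1-r,\ r\omega(x)-1\}.
\]
Hence two peaks $\omega,\omega'$ of $f$ with the same height both attain the supremum $q_{mn}(f)$ for suitable $m,n$. Their restrictions to $A_{sa}$ are then subgradients of $q_{mn}$ at $f$. So they agree on $A_{sa}$ if $f\in\mathcal G$. Suppose in addition that $\omega=\epsilon\re\varphi$ for a pure state $\varphi$, and write $\omega'=\omega_{\pi,\xi,\eta}$. Evaluation along an approximate unit gives $\re\langle\xi,\eta\rangle=\epsilon$, that is, $\eta=\epsilon\xi$. Thus $\omega$ and $\omega'$ both vanish on $iA_{sa}$, and $\omega=\omega'$. Consequently, for $f\in\mathcal G$, a pure state $\varphi$ is labelled by $f$ as soon as one of $\pm\re\varphi$ is a peak of $f$.

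Next we produce peaks. Let $J$ be a nonzero closed ideal, and define a $C^{\ast}$-seminorm on $A$ by
\[
p(x)=\sup\{\|\pi(x)\|:\pi\text{ irreducible},\ \pi(J)\ne0\}.
\]
The set
\[
\mathcal O_J=\{f\in A_{sa}:p(f-h)<p(f)\text{ for some }h\in J_{sa}\}
\]
is open. To see that it is dense, let $f\in A_{sa}$ and $\delta>0$. Choose an irreducible $\pi$ with $\pi(J)\ne0$, a unit vector $\xi$ and a sign $\epsilon$ so that $\epsilon\langle\pi(f)\xi,\xi\rangle>p(f)-\delta/2$. As $\pi|_J$ is nondegenerate, there is a positive contraction $h\in J$ with $\langle\pi(h)\xi,\xi\rangle>1/2$. Then $p(f+\epsilon\delta h)>p(f)$, and so $f+\epsilon\delta h\in\mathcal O_J$.

Let $f\in\mathcal O_J$, with witness $h$. There are a pure state $\varphi$ of $A/\ker p$ and a sign $\epsilon$ such that $\omega=\epsilon\re\varphi$ satisfies $\omega(f)=p(f)$. Then
\[
\omega(h)\ge p(f)-p(f-h)>0.
\]
In particular, $\varphi$ does not vanish on $J$. Set $x=2h/\omega(h)\in J$. Then $\omega\in W(x)$. Any $\omega'\in W(x)$ comes from a representation that does not vanish on $J$, and hence $\omega'(f)\le p(f)=\omega(f)$. So $\omega$ is a peak of $f$.

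Finally, let $(a_n)$ be dense in the set of positive elements of norm one, and let $J_n\neq0$ be the closed ideal generated by $(a_n-\frac12)_+$. Every nonzero closed ideal is at distance less than $\frac12$ from some $a_n$, and then it contains $J_n$. If $f\in\mathcal G\cap\bigcap_n\mathcal O_{J_n}$, we have found for each $n$ a pure state $\varphi_n$ that is labelled by $f$ and does not vanish on $J_n$. The common kernel of the corresponding representations contains no $J_n$. Therefore it is zero.
\end{proof}

A second generic element will provide coordinates within each of these representations. The next proof uses the approximation behind the Weyl--von Neumann theorem.

\begin{lem}
\label{l:cyclic} Let $\pi$ be an irreducible representation of $A$ and let $\xi\in H_\pi$ be a unit vector. The set of $b\in A_{sa}$ such that $\xi$ is a cyclic vector of the operator $\pi(b)$ is residual.
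\end{lem}

\begin{proof}
For $\eta\in H_\pi$ and $\gamma>0$, the set of $b$ such that $\|q(\pi(b))\xi-\eta\|<\gamma$ for some complex polynomial $q$ is open. As $H_\pi$ is separable, it suffices to show that this set is dense. Let $b\in A_{sa}$ and $\delta>0$. Choose a self-adjoint operator $T$ with finite spectrum so that $\|T-\pi(b)\|<\delta$. There is a finite dimensional $T$-invariant subspace $L$ containing $\xi$ and $\eta$. For self-adjoint operators $R$ on $L$, the determinant of the vectors $\xi,R\xi,\dots,R^{\dim L-1}\xi$ is a polynomial in the real coordinates of $R$ that is not identically zero. Perturbing $T$ on $L$, we may therefore assume that $\xi$ is cyclic for $T|_L$. By transitivity, there exists $h\in A_{sa}$ such that $\|h\|<\delta$ and $\pi(b+h)=T$ on $L$. Then $\eta=q(\pi(b+h))\xi$ for some polynomial $q$.
\end{proof}

\begin{prop}
\label{p:moments} Let $f,b\in A_{sa}$ and let $\varphi$ be a pure state labelled by $f$. Suppose that $(0,f,b,b^2,x)\equiv_7(0,f,b,b^2,y)$, and set $z=x-y$. Then
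\[
\re\varphi(b^mzb^n+b^nzb^m)=0\quad\text{for all integers }m,n\ge0.
\]
\end{prop}

\begin{proof}
All depths are taken over $(0,f,b,b^2)$. By Lemma \ref{l:extreme}(a), for $u\in S$ the functional $\omega_u$ is a peak of $f$ if and only if
\[
\exists x'\ \forall u'\ \Bigl(\omega_u(x')>1\ \text{ and }\ \bigl(u'\in S,\ \omega_{u'}(x')>1\ \Rightarrow\ \omega_{u'}(f)\le\omega_u(f)\bigr)\Bigr).
\]
This condition has depth $5$ by Lemma \ref{l:smooth}. For the appropriate sign $\epsilon$, the peak $\epsilon\re\varphi$ is determined by its height. Hence the nonempty set $\{u\in S:\omega_u=\epsilon\re\varphi\}$ has depth $5$. Quantifying over it, we find that the function $u\mapsto[\re\varphi,\omega_u]$ on $S$ has depth $6$.

Let $(\pi,\xi)$ be the GNS representation of $\varphi$ and let $P$ be the projection onto $\mathbb C\xi$. Take a real linear combination $v$ of $b$ and $b^2$ with $\|v\|<1$, and put
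\[
V=\pi(v),\qquad\zeta=(1-V)^{-1}\xi,\qquad t=\langle\zeta,\xi\rangle^{-1}>0.
\]

\medskip
\noindent\underline{Claim}. The equation
\begin{equation}
\omega(v)+t[\re\varphi,\omega]=1 \label{e:unique}
\end{equation}
has exactly one solution $\omega\in\mathcal E$, namely $\omega=\re\langle\pi(\cdot)\zeta,\zeta\rangle/\|\zeta\|^2$.

\medskip
We use Lemma \ref{l:extreme}(b). If $\omega$ comes from a representation inequivalent to $\pi$, the left side of \eqref{e:unique} is at most $\|v\|<1$. If $\omega=\omega_{\pi,\eta_1,\eta_2}$, it equals $\re\langle T\eta_1,\eta_2\rangle$, where $T=V+tP$. The Cauchy--Schwarz inequality for the inner product $\langle(1-V)\,\cdot,\cdot\rangle$ gives
\[
t|\langle\eta,\xi\rangle|^2=t|\langle(1-V)\eta,\zeta\rangle|^2\le\langle(1-V)\eta,\eta\rangle,
\]
with equality precisely for $\eta\in\mathbb C\zeta$. Thus $T\le1$ and $\ker(1-T)=\mathbb C\zeta$. Also $T\ge-\|v\|>-1$. Hence $\re\langle T\eta_1,\eta_2\rangle=1$ if and only if $\eta_1=\eta_2\in\mathbb C\zeta$. This proves the claim.

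\medskip
Since $\omega_u(v)$ is a linear combination of $\omega_u(b)$ and $\omega_u(b^2)$, the set of $u\in S$ such that $\omega_u$ solves \eqref{e:unique} has depth $6$. It is nonempty by Lemma \ref{l:extreme}(a). So the function $\re\langle\pi(\cdot)\zeta,\zeta\rangle$ has depth $7$, and we obtain $\re\langle\pi(z)\zeta,\zeta\rangle=0$.

Apply this with $v=(r+s)b-rsb^2$ for small real $r$ and $s$. Write $\zeta_r=(1-r\pi(b))^{-1}\xi$. Then $\zeta=\zeta_r$ when $s=0$, and in general $(r-s)\zeta=r\zeta_r-s\zeta_s$. Hence the quadratic form $\re\langle\pi(z)\,\cdot,\cdot\rangle$ vanishes at $\zeta_r$, $\zeta_s$ and $r\zeta_r-s\zeta_s$. For small nonzero $r$ and $s$, it follows that
\[
0=\re\bigl(\langle\pi(z)\zeta_r,\zeta_s\rangle+\langle\pi(z)\zeta_s,\zeta_r\rangle\bigr)
=\sum_{m,n\ge0}r^ns^m\re\varphi(b^mzb^n+b^nzb^m).
\]
All coefficients of this power series must vanish.
\end{proof}

Proposition \ref{p:moments} controls only the real symmetric part of the matrix $(\varphi(b^mzb^n))$. We recover the rest by multiplying the parameters by unitaries.

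\begin{prop}
\label{p:base} Let $f$ and the pure states $\varphi_n$ be as in Proposition \ref{p:peaks}, with GNS representations $(\pi_n,\xi_n)$. Let $b\in A_{sa}$ be such that $\xi_n$ is cyclic for $\pi_n(b)$ for every $n$. Put $w=(b-i)(b+i)^{-1}$ in the unitization of $A$, and let $\bar c$ be the $13$-tuple consisting of $0$ and the elements
\[
vf,\quad vb,\quad vb^2\qquad(v=1,\ i,\ w,\ iw).
\]
Then $\bar cx\equiv_7\bar cy$ implies $x=y$.
\end{prop}

\begin{proof}
Set $z=x-y$. Fix $n$ and drop it from the notation. For each of the four unitaries $v$, left multiplication by $v^{\ast}$ is an isometry of $A$ onto itself. Therefore
\[
(0,f,b,b^2,v^{\ast}x)\equiv_7(0,f,b,b^2,v^{\ast}y),
\]
and Proposition \ref{p:moments} applies to $v^{\ast}z$. For continuous complex functions $g,h$ on $[-\|b\|,\|b\|]$, let
\[
M(g,h)=\varphi\bigl(g(b)zh(b)\bigr)=\langle\pi(z)h(\pi(b))\xi,\overline g(\pi(b))\xi\rangle.
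\]
The cases $v=1,i$ show that the bilinear form $M$ is antisymmetric on monomials, and hence everywhere. Write $w^{\ast}=\kappa(b)$, where $\kappa(t)=1+2i/(t-i)$. The cases $v=w,iw$ show that $(g,h)\mapsto M(\kappa g,h)$ is antisymmetric as well. Thus
\[
M(\kappa g,h)=-M(\kappa h,g)=M(g,\kappa h).
\]
As $\xi$ is cyclic, this says that $\pi(z)$ commutes with $\kappa(\pi(b))$. It therefore commutes with $\pi(b)$. But then $M(g,h)=\langle\pi(z)(gh)(\pi(b))\xi,\xi\rangle$ is symmetric. Hence $M=0$, and $\pi(z)=0$ by cyclicity. This holds for every $\pi_n$, so $z=0$.
\end{proof}

Elements $f$ and $b$ with the required properties exist by Proposition \ref{p:peaks} and Lemma \ref{l:cyclic}. Lemma \ref{l:base}, with $k=7$ and $m=13$, now gives the answer to T\"ornquist's question on $C^{\ast}$-algebras.

\begin{thm}
\label{t:main} Every separable $C^{\ast}$-algebra $A$ satisfies $\SR(A)\le22$. More precisely, let $\bar a$ be a tuple from $A$ and let $\bar b$ be a tuple from any metric space $Y$. If $\bar a\equiv_{22}\bar b$, then there is an isometry of $A$ onto $Y$ that carries $\bar a$ to $\bar b$.
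\end{thm}

\noindent\textbf{Remark}. The answer is the same if the algebraic operations are made part of the structure. Suppose that $\equiv_0$ is also required to respect the relations $x+y=z$, $xy=z$, $x^{\ast}=y$ and $\lambda x=y$ for $\lambda\in\mathbb C$. Proposition \ref{p:base} remains valid, since the equivalences have only become stronger. Using three points in place of two in the proof of Lemma \ref{l:base}, we see that $\equiv_{23}$ yields a $\ast$-isomorphism. We have not tried to optimize these constants.

\medskip
An automorphism that fixes a generator is the identity. Although $A$ may have no generator, most of its elements have this property.

\begin{cor}
\label{c:generic} In a separable $C^{\ast}$-algebra, the set of elements that are fixed by no nontrivial $\ast$-automorphism is residual.
\end{cor}

\begin{proof}
Let $f$, $b$ and $\bar c$ be as in Proposition \ref{p:base}. An automorphism $\gamma$ that fixes $f+ib$ fixes every entry of $\bar c$. Hence $\bar cx\equiv_7\bar c\gamma(x)$ for all $x$, and $\gamma$ is the identity. So for a residual set of $f$, the set in question contains $f+ib$ for a residual set of $b$. The set is coanalytic, because the automorphism group is Polish, and thus it has the Baire property. The Kuratowski--Ulam theorem completes the proof.
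\end{proof}

\section{The Scott rank is unbounded on separable Banach spaces}

In this section, we construct separable Banach spaces whose ranks exceed any given countable ordinal. Theorem \ref{t:main} shows that this cannot be done by coding a countable structure of high rank into a commutative $C^{\ast}$-algebra, since one function can label infinitely many points at once. We use instead the orientations of Euclidean spaces of large dimension, which a short tuple of vectors does not determine.

Fix a countable ordinal $\alpha\ge1$ and let $K=[0,1]^3$. We first define a tree of finite sequences $\tau$ of nonnegative integers, together with ordinals $r(\tau)$ and open Euclidean balls $B_\tau$. Let $r(\emptyset)=\alpha$, and let $B_\emptyset$ be a ball whose closure lies in the interior of $K$. If $r(\tau)=0$, then $\tau$ has no successors. Otherwise its successors are the sequences $\tau k$, $k\ge0$. The pairs $(B_{\tau k},r(\tau k))$ are chosen to enumerate all pairs $(B,\beta)$ in which $\beta<r(\tau)$ and $B$ is a ball with rational center and radius whose closure lies in $B_\tau$.

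Choose points $a,b\in K\setminus\overline{B_\emptyset}$ and $a_\tau,b_\tau\in B_\tau$. If $r(\tau)>0$, choose also points $c_{\tau,k}\in B_\tau$, $k\ge1$, converging to $b_\tau$. Picking these countably many points one at a time, we may arrange that they are distinct and that no four are coplanar. Then a segment joining two of them contains no third one, and two such segments can meet only in a common endpoint. Put $c_{\tau,0}=a_\tau$. The following compact sets will be called \emph{pieces}:
\begin{enumerate}
\item the segments $[a,a_\emptyset]$ and $[b_\emptyset,b]$;
\item for $r(\tau)=0$, the segment $[a_\tau,b_\tau]$;
\item for $r(\tau)>0$, the set $Z_\tau=\{c_{\tau,k}:k\ge0\}\cup\{b_\tau\}$ and the segments $I_{\tau,k}=[c_{\tau,k},a_{\tau k}]$ and $I'_{\tau,k}=[b_{\tau k},c_{\tau,k+1}]$, $k\ge0$.
\end{enumerate}
The pieces in (2) and (3) are said to \emph{belong} to $\tau$. Let $F$ be the union of all the pieces, and enumerate them as $P_1,P_2,\dots$. Set $\rho(a)=\rho(b)=2$. For any other $s\in F$, set $\rho(s)=2k+2$, where $k$ is least such that $s\in P_k$. Set $\rho=\infty$ on the dense set $K\setminus F$. For each integer $j\ge2$, the set
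\[
F_j=\{s\in K:\rho(s)\le j\}
\]
is the union of $\{a,b\}$ and finitely many pieces. It is compact and nowhere dense.

\begin{lem}
\label{l:colour}
{\rm (a)} If a two-valued function $\sigma$ on $F$ is continuous on each $F_j$, then $\sigma(a)=\sigma(b)$.

{\rm (b)} There are functions $\sigma_\tau:F\setminus B_\tau\to\{0,1\}$, continuous on each $F_j\setminus B_\tau$, such that $\sigma_\emptyset(a)=0$, $\sigma_\emptyset(b)=1$, and $\sigma_{\tau k}$ extends $\sigma_\tau$.
\end{lem}

\begin{proof}
(a) The function $\sigma$ is continuous on each piece, and hence constant on each of the segments. It suffices to show that $\sigma(a_\tau)=\sigma(b_\tau)$ for all $\tau$, which we do by induction on $r(\tau)$. The case $r(\tau)=0$ is clear. If $r(\tau)>0$, the inductive hypothesis gives
\[
\sigma(c_{\tau,k})=\sigma(a_{\tau k})=\sigma(b_{\tau k})=\sigma(c_{\tau,k+1})\quad\text{for all }k.
\]
Continuity on $Z_\tau$ yields $\sigma(a_\tau)=\sigma(b_\tau)$.

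(b) Let $G_\tau$ be the union of the pieces that belong to $\tau$ or to an extension of $\tau$, and let $Y_\tau$ be the union of the other pieces. Then $G_\tau\subseteq B_\tau$ and $G_\tau\cap Y_\tau=\{a_\tau,b_\tau\}$. By recursion on the length of $\tau$, we define $\sigma_\tau$ on all of $Y_\tau$ so that $\sigma_\tau(a_\tau)=0$, $\sigma_\tau(b_\tau)=1$, and $\sigma_\tau$ is continuous on each piece making up $Y_\tau$. The restrictions to the sets $F\setminus B_\tau$ will then be as required.

Let $\sigma_\emptyset$ be $0$ on $[a,a_\emptyset]$ and $1$ on $[b_\emptyset,b]$. Given $\sigma_\tau$ and $k$, consider
\begin{align*}
L_0&=I_{\tau,k}\cup\bigcup_{l<k}(I_{\tau,l}\cup G_{\tau l}\cup I'_{\tau,l}),\\
L_1&=I'_{\tau,k}\cup\bigcup_{l>k}(I_{\tau,l}\cup G_{\tau l}\cup I'_{\tau,l})\cup\{b_\tau\}.
\end{align*}
These sets are disjoint, they meet $Y_\tau$ in $\{a_\tau\}$ and $\{b_\tau\}$ respectively, and $Y_{\tau k}=Y_\tau\cup L_0\cup L_1$. Extend $\sigma_\tau$ by $0$ on $L_0$ and by $1$ on $L_1$. The extension is constant on each new piece other than $Z_\tau$. It is continuous on $Z_\tau$ because $c_{\tau,l}\in L_1$ for $l>k$.
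\end{proof}

Let $H$ be the real space $\ell_2$, with norm $|\cdot|$, unit vector basis $(e_j)_{j\ge1}$ and orthogonal group $O(H)$. Let $H_n=\spn\{e_1,\dots,e_n\}$. Put $u_j=e_j$ for odd $j$ and $u_j=(e_{j-1}+e_j)/\sqrt2$ for even $j$. For even $n\ge2$, define
\[
p_n(\xi)=\sup_{j>n}2^{-j}|\langle\xi,u_j\rangle|,
\]
and let $p_\infty=0$. For $s\in K$, set $\|\xi\|_s=|\xi|+p_{\rho(s)}(\xi)$. Then $|\xi|\le\|\xi\|_s\le\frac98|\xi|$. Since the sets $F_j$ are closed and $p_n(\xi)$ decreases to $0$, the function $s\mapsto\|\xi\|_s$ is upper semicontinuous. Let $E_\alpha$ be the space $C(K,H)$ with the equivalent norm
\[
\|x\|=\sup_{s\in K}\|x(s)\|_s.
\]
Vectors of $H$ are identified with constant functions. The next proposition says that an isometry of $E_\alpha$ cannot reverse orientation at $b$ while preserving it at $a$. The first half of the proof follows the extreme point approach to the Banach--Stone theorem \cite{AK}.

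\begin{prop}
\label{p:isom} Let $T$ be a linear isometry of $E_\alpha$ onto itself. Then $\det\bigl(\langle(Te_i)(s),e_j\rangle\bigr)_{i,j\le2}$ has the same value at $s=a$ and at $s=b$.
\end{prop}

\begin{proof}
Let $\|\cdot\|_s^{\ast}$ be the norm on $H$ dual to $\|\cdot\|_s$, and write $\delta_s\otimes\xi$ for the functional $x\mapsto\langle x(s),\xi\rangle$. By upper semicontinuity, $\{(s,\xi):\|\xi\|_s^{\ast}\le1\}$ is compact when $H$ carries the weak topology. The corresponding functionals $\delta_s\otimes\xi$ therefore form a weak$^{\ast}$ compact symmetric set, and this set is $1$-norming. By Milman's theorem, it contains every extreme point of the dual ball of $E_\alpha$.

Suppose that $\|\eta\|_s=1$. By upper semicontinuity, there is a continuous function $\psi$ on $K$ with $\psi(s)=1$ and $\psi(t)>\|\eta\|_t$ for $t\ne s$. Then $x=\eta/\psi$ satisfies $x(s)=\eta$ and $\|x(t)\|_t<1$ for $t\ne s$. Multiplying such functions by disjointly supported cutoffs, we obtain
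\begin{equation}
\|\delta_s\otimes\xi+\delta_t\otimes\xi'\|=\|\xi\|_s^{\ast}+\|\xi'\|_t^{\ast}\quad\text{if }s\ne t. \label{e:sum}
\end{equation}
If $\eta$ is a smooth point of $(H,\|\cdot\|_s)$ with supporting functional $\xi$, then $\delta_s\otimes\xi$ is the only possible extreme point of the face of the dual ball on which $x$ equals $1$. So it is an extreme point of the dual ball. By Mazur's theorem, such vectors $\xi$ span a dense subspace of $H$. Hence $\delta_s\otimes H$ is the closed span of the extreme points that it contains.

If two extreme points $\omega,\omega'$ lie over different points of $K$, then $\|\omega+\omega'\|=\|\omega-\omega'\|=2$ by \eqref{e:sum}. If they lie over the same point, the parallelogram law shows that one of these norms is at most $\frac98\sqrt2<2$. Thus for each $s$, the isometry $T^{\ast}$ maps $\delta_s\otimes H$ onto $\delta_t\otimes H$ for some $t=t(s)$. Define $g(s)\xi=(T\xi)(s)$ for $\xi\in H$. Then $g$ is strongly continuous, and $T^{\ast}(\delta_s\otimes\xi)=\delta_t\otimes g(s)^{\ast}\xi$. Consequently, $g(s)$ is an isometry of $(H,\|\cdot\|_t)$ onto $(H,\|\cdot\|_s)$.

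If $\rho(t)<\infty$, the norm $\|\cdot\|_t$ is not smooth at $e_1$. Hence $\rho(s)=\infty$ implies that $\rho(t)=\infty$ and $g(s)\in O(H)$. Such points $s$ are dense, so $g(s)\in O(H)$ for all $s$ by continuity. It follows that
\[
p_{\rho(s)}\circ g(s)=p_{\rho(t)}.
\]

Now let $n=\rho(s)<\infty$. The seminorm $p_n$ is the support function of the closed convex hull of the vectors $\pm2^{-j}u_j$, $j>n$. Each of these vectors is exposed, since $(u_j)$ has a biorthogonal sequence. By Milman's theorem there are no other extreme points. The operator $g(s)^{\ast}$ carries them to the extreme points of the corresponding set for $p_{\rho(t)}$, and it preserves length. Therefore $g(s)u_j=\pm u_j$ for $j>n$. For even $j>n$, the signs at $j-1$ and $j$ agree because $\langle u_{j-1},u_j\rangle\ne0$. So $g(s)=\pm1$ on $\spn\{e_{j-1},e_j\}$.

Thus $g(s)$ leaves $H_m$ invariant for every even $m\ge n$, and the determinant of its restriction to $H_m$ does not depend on $m$. Call this determinant $\sigma(s)\in\{-1,1\}$. For even $m$ and $s\in F_m$, we have
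\[
\sigma(s)=\det\bigl(\langle(Te_i)(s),e_j\rangle\bigr)_{i,j\le m}.
\]
Hence $\sigma$ is continuous on each $F_j$, and $\sigma(a)=\sigma(b)$ by Lemma \ref{l:colour}(a).
\end{proof}

It remains to show that the obstruction in Proposition \ref{p:isom} is not detected at level $\alpha$. For this purpose, we need families in $O(H)$ that join the identity to a reflection and fix prescribed vectors. We obtain them by the infinite repetition trick familiar from the proof of Kuiper's theorem \cite{Ku}. The rotations are arranged in two layers, as in the five-diagonal matrices of \cite{CMV}.

A \emph{frame} on a compact set $X\subseteq K$ is a sequence $(f_j)_{j\ge N}$ of continuous maps $f_j:X\to H_j$ that is orthonormal at each point, and for which the orthogonal projection $Q(s)$ onto the closed span of the vectors $f_j(s)$ is strongly continuous in $s$. Let $(\theta_j)_{j\ge N}$ be continuous real functions on $X$. Let $R_j(s)$ be the rotation through the angle $\theta_j(s)$ in the oriented plane $(f_j(s),f_{j+1}(s))$, acting as the identity on the orthogonal complement. Planes whose indices have the same parity are mutually orthogonal. Hence we may define
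\[
\Phi(f_j,\theta_j)_{j\ge N}=\prod_{j\text{ odd}}R_j\ \prod_{j\text{ even}}R_j:X\to O(H).
\]

\begin{lem}
\label{l:rot} Let $\Phi=\Phi(f_j,\theta_j)_{j\ge N}$.

{\rm (a)} $\Phi$ is strongly continuous, and $\Phi(s)$ fixes every vector orthogonal to all $f_j(s)$.

{\rm (b)} Let $n\ge N$ and $\theta\in\{0,\pi\}$. If $\theta_j(s)=\theta$ for all $j\ge n$, then $\Phi(s)$ is the identity on $H_n^\perp$.
\end{lem}

\begin{proof}
(a) For $\xi\in H$, the series $\sum_j\langle\xi,f_j(s)\rangle^2=|Q(s)\xi|^2$ converges uniformly on $X$ by Dini's theorem. Each of the two products sends $\xi$ to $\xi+\sum_j(R_j-1)\xi$, where $j$ runs over one parity class. The terms are continuous and mutually orthogonal, and
\[
|(R_j-1)\xi|^2\le4\langle\xi,f_j\rangle^2+4\langle\xi,f_{j+1}\rangle^2.
\]
So both products are strongly continuous, and hence so is $\Phi$. The second assertion is clear.

(b) For $j>n$, each of the two products multiplies $f_j(s)$ by $\cos\theta=\pm1$. So $\Phi(s)$ fixes $f_j(s)$. In view of (a), it fixes the orthogonal complement of $\spn\{f_N(s),\dots,f_n(s)\}$. This span lies in $H_n$.
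\end{proof}

If $g:K\to O(H)$ is strongly continuous, then so is $s\mapsto g(s)^{-1}$. Both maps act pointwise on $E_\alpha$, though not necessarily isometrically.

\begin{Def}
\label{d:link} Two tuples $\bar v$ and $\bar w$ from $E_\alpha$ are \emph{linked at $\tau$} if there are a strongly continuous map $g:K\to O(H)$, a frame $(f_j)_{j\ge N}$ on $\overline{B_\tau}$, and continuous functions $(\theta_j)_{j\ge N}$ on $\overline{B_\tau}$ such that
\begin{enumerate}
\item[(i)] $w_l=gv_l$ for all $l$;
\item[(ii)] $g(s)$ is the identity on $H_{\rho(s)}^\perp$ for all $s\in F\setminus B_\tau$;
\item[(iii)] on $\overline{B_\tau}$, we have $\rho\ge N$, $g=\Phi(f_j,\theta_j)_{j\ge N}$, and $\langle v_l,f_j\rangle=0$ for all $l$ and $j$;
\item[(iv)] $\theta_j=\pi\sigma_\tau$ on $F_j\cap\partial B_\tau$ for all $j\ge N$.
\end{enumerate}
\end{Def}

Linked tuples satisfy $\bar v\equiv_0\bar w$. Indeed, $w_l=v_l$ on $B_\tau$ by (iii) and Lemma \ref{l:rot}(a). At a point $s\notin B_\tau$, the operator $g(s)$ preserves $\|\cdot\|_s$, since it is orthogonal and fixes each $u_j$ with $j>\rho(s)$. The next proposition shows that one more vector can be accommodated by passing to a smaller ball.

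\begin{prop}
\label{p:extend} Suppose that $\bar v$ and $\bar w$ are linked at $\tau$. Let $\beta<r(\tau)$ and $x\in E_\alpha$. Then there are a successor $\tau'$ of $\tau$ with $r(\tau')=\beta$, and vectors $x',x''\in E_\alpha$, such that $\bar vx$ and $\bar wx'$ are linked at $\tau'$, and so are $\bar vx''$ and $\bar wx$.
\end{prop}

\begin{proof}
Take $g$, $N$, $(f_j)$ and $(\theta_j)$ as in Definition \ref{d:link}, and set $x_j=\langle x,f_j\rangle$ on $\overline{B_\tau}$. We first change the frame so that it becomes orthogonal to $x$ on a smaller ball.

If all $x_j$ vanish on $B_\tau$, let $i=N$. Otherwise, choose $i$ so that $x_i$ does not vanish identically on $B_\tau$. As $F_i$ is closed and nowhere dense, there is an open ball $U$ with $\overline U\subseteq B_\tau\setminus F_i$. In the second case we may require also that $x_i$ has no zero in $\overline U$. Choose a successor $\tau'$ of $\tau$ such that $r(\tau')=\beta$ and $\overline{B_{\tau'}}\subseteq U$. Let $\chi$ be a continuous function on $\overline U$ that equals $1$ on $\overline{B_{\tau'}}$ and $0$ on $\partial U$. For $j>i$, define $y_j$ on $\overline U$ by $y_j=0$ in the first case and $y_j=\chi x_j/x_i$ in the second. The map
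\[
y=f_i+\sum_{j>i}y_jf_j
\]
has no zeros. It is continuous because $\sum_{j>i}x_jf_j=Qx-\sum_{N\le j\le i}x_jf_j$.

Let $(f'_j)_{j>i}$ be obtained from $(f_j-y_jf_i)_{j>i}$ by the Gram--Schmidt process at each point of $\overline U$. Each $f'_j$ is continuous and lies in $\spn\{f_i,\dots,f_j\}\subseteq H_j$. The closed span of $(f'_j)_{j>i}$ is the orthogonal complement of $y$ within the closed span of $(f_j)_{j\ge i}$. The projection onto it is $Q$ minus the rank one projections onto $f_N,\dots,f_{i-1}$ and $y$, so it is strongly continuous. Thus $(f'_j)_{j>i}$ is a frame on $\overline U$. Its members are orthogonal to all $v_l$. Moreover,
\begin{equation}
f'_j=f_j\ \text{ on }\partial U\qquad\text{and}\qquad\langle x,f'_j\rangle=0\ \text{ on }\overline{B_{\tau'}}. \label{e:frame}
\end{equation}

Next we change the angles. For $j\ge N$, use Tietze's theorem to choose a continuous function $\theta'_j$ on $\overline{B_\tau}$ such that
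\[
\theta'_j=
\begin{cases}
\theta_j&\text{on }\partial B_\tau,\\
\pi\sigma_{\tau'}&\text{on }(F_j\cap\overline{B_\tau})\setminus B_{\tau'},\\
0&\text{on }\overline U,\text{ provided that }j\le i.
\end{cases}
\]
The three sets are closed. The first two prescriptions are consistent by (iv), since $\sigma_{\tau'}$ extends $\sigma_\tau$. For $j\le i$, the third set is disjoint from the other two. Define
\[
g'=
\begin{cases}
g&\text{on }K\setminus B_\tau,\\
\Phi(f_j,\theta'_j)_{j\ge N}&\text{on }\overline{B_\tau}\setminus U,\\
\Phi(f'_j,\theta'_j)_{j\ge i+1}&\text{on }\overline U.
\end{cases}
\]
The formulas agree on $\partial B_\tau$ by (iii). They agree on $\partial U$ by \eqref{e:frame}, because the rotations with $j\le i$ are trivial there. Hence $g'$ is strongly continuous.

We verify the conditions of Definition \ref{d:link} at $\tau'$, with $i+1$ in place of $N$. On $\overline{B_\tau}$, both $g$ and $g'$ fix each $v_l$. So $g'v_l=w_l$ everywhere, which is (i). Condition (ii) is inherited from $g$ outside $B_\tau$. Let $s\in(F\cap B_\tau)\setminus B_{\tau'}$ and put $n=\rho(s)$. Then $n\ge N$, and $n\ge i+1$ if $s\in\overline U$. Also $\theta'_j(s)=\pi\sigma_{\tau'}(s)$ for all $j\ge n$. So (ii) holds at $s$ by Lemma \ref{l:rot}(b). Conditions (iii) and (iv) hold by construction.

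Finally, set $x'=g'x$ and $x''=(g')^{-1}x$. By \eqref{e:frame}, on $\overline{B_{\tau'}}$ we have $x=x'=x''$, and this function is orthogonal to the new frame. Hence the same data link $\bar vx$ with $\bar wx'$, and $\bar vx''$ with $\bar wx$.
\end{proof}

\begin{thm}
\label{t:banach} For every countable ordinal $\alpha$, there is an equivalent norm on the real space $C([0,1]^3,\ell_2)$ under which its Scott rank exceeds $\alpha$.
\end{thm}

\begin{proof}
We may assume that $\alpha\ge1$, and we show that $\SR(E_\alpha)>\alpha$. By Proposition \ref{p:extend} and induction on $r(\tau)$, tuples that are linked at $\tau$ satisfy $\bar v\equiv_{r(\tau)}\bar w$.

For $j\ge2$, choose a continuous function $\theta_j$ on $K$ that equals $\pi\sigma_\emptyset$ on $F_j\setminus B_\emptyset$. Since $F_2=\{a,b\}$ is disjoint from $\overline{B_\emptyset}$, we may take $\theta_2=0$ on $\overline{B_\emptyset}$. Let $g=\Phi(e_j,\theta_j)_{j\ge2}$, and put
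\[
\bar v=(0,e_1,e_2),\qquad\bar w=(0,e_1,ge_2).
\]
These tuples are linked at $\emptyset$, by means of $g$ and the constant frame $(e_j)_{j\ge3}$. Here (ii) follows from Lemma \ref{l:rot}(b), and the other conditions are immediate. Therefore $\bar v\equiv_\alpha\bar w$.

All the angles equal $0$ at $a$ and $\pi$ at $b$. Hence $(ge_2)(a)=e_2$ and $(ge_2)(b)=-e_2$. An isometry of $E_\alpha$ onto itself that carries $\bar v$ to $\bar w$ would be linear by the Mazur--Ulam theorem. The determinant in Proposition \ref{p:isom} would then equal $1$ at $a$ and $-1$ at $b$, which is impossible. Thus $\SR(E_\alpha)>\alpha$.
\end{proof}

\noindent\textbf{Remark}. Some authors allow a finite tuple to be added at each step in the definition of $\equiv_\alpha$. The resulting relation lies between our $\equiv_\alpha$ and $\equiv_{\omega\cdot\alpha}$. So Theorems \ref{t:main} and \ref{t:banach} hold under this convention as well.

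\medskip
Theorem \ref{t:banach} shows that Doucha's bound $\omega_1$ cannot be lowered to any countable ordinal on the class of separable Banach spaces. The space $E_\alpha$ depends on $\alpha$, however, and the following remains open.

\medskip
\noindent\textbf{Question} \cite[Problem 7]{T}. Does some separable Banach space have Scott rank exactly $\omega_1$?

\end{document}
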